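\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\pa{\partial}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\ho{\operatorname{H}}
\newcommand\cp{\mathbb{CP}_{2}}
\newcommand\rp{\mathbb{RP}^{2}}

\begin{document}
\title[Uniqueness of Zoll families]
{A short proof of the uniqueness of Zoll families of holomorphic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeBrun and Mason encode a Zoll projective structure on $\bbS^{2}$ in a family of holomorphic disks in $\cp$ whose boundaries lie on a totally real projective plane $P$. Rochon proved that $P$ determines the family. We give a short proof of his theorem. Each of two disks, counted twice, is closed up by a copy of $P$, and the result follows from the fact that the two cycles so obtained have intersection number $\pm1$.
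\end{abstract}
\maketitle

\section*{Introduction}

The twistor correspondence of LeBrun and Mason \cite{LM02} translates the study of surfaces with only simple closed geodesics into complex geometry. From a Zoll metric on $\bbS^{2}$, or more generally a Zoll projective structure, it produces a totally real surface $P\subset\cp$ diffeomorphic to $\rp$, together with holomorphic disks $D_{b}$, $b\in\bbS^{2}$. These disks have their boundaries on $P$, their interiors foliate $\cp\setminus P$, and each of them generates $\ho_{2}(\cp,P)\cong\bbZ$. The geodesics can be read off from the disks, and one would like to know that the disks can in turn be read off from $P$.

For the round metric, $P$ is the real locus of $\cp$, and Schwarz reflection shows that any holomorphic disk generating $\ho_{2}(\cp,P)$ is half of a real line. No reflection is available for a general $P$. Rochon \cite{Rochon} nevertheless proved that every embedded holomorphic disk which meets $P$ exactly along its boundary and generates $\ho_{2}(\cp,P)$ is one of the $D_{b}$. His proof moves the boundary of the disk by an isotopy that cancels its crossings with a curve $\pa D_{b}$ in pairs. It then lifts this deformation to the real blow-up of $P$, determines the sign of the change in intersection number at each cancellation, and concludes in a sphere bundle obtained by a second blow-down. LeBrun and Mason \cite{LM10} later proved existence and uniqueness of the disks, without assuming them embedded, using a branched double cover and quasiconformal maps. Their argument requires an additional hypothesis on $P$, called docility.

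The purpose of this note is to prove Rochon's theorem in full (theorem~\ref{main} in \S\ref{sec.unique}) by one intersection count. As in \cite{Rochon}, Sard's theorem reduces the problem to showing that two transverse disks $D$ and $D'$ of the above kind have no common interior point. Cutting $P$ open along $\pa D$ gives a disk whose boundary runs twice around $\pa D$. Subtracting it from $2D$ leaves a cycle which generates $\ho_{2}(\cp)$. Doing the same for $D'$ and intersecting the two cycles, we find
\[
   \pm1=4n+2m\pm1,
\]
where $n$ is the number of common interior points and $m$ is a sum of winding numbers of positively oriented Jordan curves. Thus $m\ge0$, which forces $n=0$. No isotopy of the boundary, no second blow-down and no property of Zoll geodesics is needed.

The method is borrowed from the topology of real algebraic curves. Closing up half of a real curve by pieces of $\rp$ goes back to Arnold \cite{Arnold}. Pushing these pieces off $\rp$ along $\sqrt{-1}$ times a tangent vector field is how the complex orientation formula of Rokhlin \cite{Rokhlin} is proved; curves of odd degree were treated by Mishachev \cite{Mishachev}. See \cite{DK} for a survey, and \cite{Gilmer,Viro} for versions with crossings. What we add is the observation that this count can be made for two unrelated disks, with no conjugation, and that the terms coming from their boundaries then have a sign.

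Section~\ref{sec.pre} contains conventions and a lemma on plane curves. Section~\ref{sec.fam} describes the disks and the families under consideration. The theorem is stated and proved in section~\ref{sec.unique}.

\section{Preliminaries}\label{sec.pre}

As in \cite{Rochon}, manifolds and maps are smooth, up to the boundary if there is one. Homology has integer coefficients, $J$ is the complex structure of $\cp$, and $\bbD\subset\bbC$ is the closed unit disk. We regard a map from a compact oriented surface to $\cp$ as a $2$-chain. If two such maps meet transversely and only at interior points, their intersection number is the signed count of these points. It extends bilinearly, and on cycles it agrees with the intersection form of $\cp$.

We will use Hopf's Umlaufsatz \cite{Hopf}: along a positively oriented, piecewise regular Jordan curve in $\bbC$ without cusps, the variation of the argument of the tangent plus the sum of the exterior angles is $2\pi$.

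A \textbf{chord} is an embedded arc $\alpha:[0,1]\to\bbD$ which meets $\pa\bbD$ exactly at its two endpoints, and does so transversely. The following lemma counts, with signs, the points where the rotation field $z\mapsto iz$ points in the direction of a chord.

\begin{lemma}\label{chord}
Let $\alpha$ be a chord not passing through $0$, and let $\theta(t)$ be a continuous argument of $i\alpha(t)/\dot\alpha(t)$. Then $\theta(0),\theta(1)\notin2\pi\bbZ$, and the net number of times that $\theta$ crosses $2\pi\bbZ$ upward,
\[
   m(\alpha):=\left\lfloor\frac{\theta(1)}{2\pi}\right\rfloor-\left\lfloor\frac{\theta(0)}{2\pi}\right\rfloor,
\]
is $0$ or $1$.
\end{lemma}
\begin{proof}
Since $\dot\alpha$ points inward at $t=0$ and outward at $t=1$, we may take $\theta(0)\in(-\pi,0)$, and $\theta(1)$ is congruent modulo $2\pi$ to some $\tau\in(0,\pi)$. Close up $\alpha$ by the counterclockwise arc of $\pa\bbD$ from $\alpha(1)$ to $\alpha(0)$, of length $\ell$ say. The result is a positively oriented Jordan curve, so its winding number $w$ about $0$ is $0$ or $1$. The tangent to the circular arc is $iz$, so the two exterior angles are $\tau$ and $-\theta(0)$. Writing $\Delta$ for the variation over $[0,1]$, we have
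\[
   2\pi w=\Delta\arg\alpha+\ell,\qquad
   2\pi=\Delta\arg\dot\alpha+\ell+\tau-\theta(0).
\]
As $\Delta\arg\alpha-\Delta\arg\dot\alpha=\theta(1)-\theta(0)$, subtraction gives $\theta(1)=\tau+2\pi(w-1)$. Hence $m(\alpha)=w$.
\end{proof}

\section{Holomorphic disks and complete families}\label{sec.fam}

Throughout, $P\subset\cp$ is a totally real submanifold, that is, $T\cp|_{P}=TP\oplus J(TP)$, and we assume that
\begin{equation}\label{hyp}
   P\ \text{is diffeomorphic to}\ \rp,\qquad \ho_{2}(\cp,P)\cong\bbZ.
\end{equation}
This is the case whenever some diffeomorphism of $\cp$ carries $P$ to the standard $\rp$. The exact sequence of the pair reads
\begin{equation}\label{seq}
   0\longrightarrow\ho_{2}(\cp)\longrightarrow\ho_{2}(\cp,P)\overset{\pa}{\longrightarrow}\ho_{1}(P)\cong\bbZ_{2}\longrightarrow0.
\end{equation}

\begin{definition}
An \textbf{admissible disk} is an embedded holomorphic disk $D\subset\cp$ such that $D\cap P=\pa D$ and $[D]$ is one of the two generators of $\ho_{2}(\cp,P)$.
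\end{definition}

Fix a Riemannian metric on $P$. We write $\gamma$ for the oriented boundary of an admissible disk $D$ and $\dot\gamma$ for its unit tangent, and likewise $\gamma'$, $\dot\gamma'$ for a second disk $D'$. The vector $J\dot\gamma$ is tangent to $D$ and points into it. Since a real basis of $T_{x}P$ is a complex basis of $T_{x}\cp$, the disks $D$ and $D'$ are transverse at a point $x\in\gamma\cap\gamma'$ exactly when $\gamma$ and $\gamma'$ are transverse at $x$ in $P$. We call the two disks \textbf{transverse} if they are transverse at all their common points, including those on $P$.

Let $\beta:[\cp;P]\to\cp$ be the real blow-up of $P$. It is a diffeomorphism over $\cp\setminus P$, and it replaces $x\in P$ by the circle of normal directions at $x$. A path leaving $x$ with velocity $\xi\notin T_{x}P$ lifts to a path starting at the direction $[\xi]$. The following terminology comes from \cite{Rochon}.

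\begin{definition}
A \textbf{complete family} of holomorphic disks is a locally trivial fibration $\phi:[\cp;P]\to B$ over a closed surface, whose fibres are closed disks which $\beta$ embeds holomorphically in $\cp$. Its \textbf{members} are the disks $D_{b}=\beta(\phi^{-1}(b))$. A \textbf{Zoll family} is a complete family over $\bbS^{2}$ obtained from a Zoll projective structure by the construction of \cite{LM02}.
\end{definition}

For a Zoll family, \eqref{hyp} holds, the members are admissible, and the geodesics of the projective structure are the sets
\begin{equation}\label{geod}
   \{b\in\bbS^{2}\ |\ x\in\pa D_{b}\},\qquad x\in P;
\end{equation}
see \cite{LM02}, or the summary in the introduction of \cite{LM10}. We need nothing else about the twistor correspondence.

\section{Uniqueness of the family}\label{sec.unique}

\begin{theorem}\label{main}
Let $P\subset\cp$ be a totally real submanifold satisfying \eqref{hyp}, and let $\phi:[\cp;P]\to B$ be a complete family of admissible disks, for instance a Zoll family. Let $D\subset\cp$ be an embedded holomorphic disk with $D\cap P=\pa D$ whose class generates $\ho_{2}(\cp,P)$. Then there is $b\in B$ such that $\beta$ maps $\phi^{-1}(b)$ biholomorphically onto $D$. In particular, $[D]$ is the class of the members of the family.
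\end{theorem}

\begin{corollary}\label{cor}
Two Zoll families with the same $P$ have the same members, and the corresponding projective structures differ by a diffeomorphism of $\bbS^{2}$.
\end{corollary}

The proof uses two lemmas and a proposition. The first lemma is a general position argument also found in \cite{Rochon}; we include its proof.

\begin{lemma}\label{generic}
If an admissible disk $D$ is not a member of the family, then some member $D_{b}$ is transverse to $D$ and meets it outside $P$.
\end{lemma}
\begin{proof}
Consider $f=\phi\circ\beta^{-1}:D\setminus P\to B$. The kernel of $df_{x}$ is the complex vector space $T_{x}D\cap T_{x}D_{f(x)}$, so $df_{x}$ is either zero or invertible. If $f$ had a constant value $b$, then $D\setminus P$ would be open and closed in $D_{b}\setminus P$, giving $D=D_{b}$. Hence $df$ is invertible somewhere, and the image of $f$ contains a non-empty open set.

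The boundary of $\phi^{-1}(b)$ contains the direction $[J\xi]$ for every positive tangent vector $\xi$ of $\pa D_{b}$. Therefore $\pa D_{b}$ can be tangent to $\gamma$ only if $b$ lies on one of the two curves $\phi([\pm J\dot\gamma])$, and these have measure zero. By Sard's theorem, the image of $f$ contains a regular value $b$ lying on neither curve. This $b$ has the required properties.
\end{proof}

The second lemma provides a tubular neighborhood of $P$ in which two given disks are straight. Let $U\subset TP$ be the closed unit disk bundle.

\begin{lemma}\label{tube}
Let $D$ and $D'$ be transverse admissible disks. There is an embedding $E:U\to\cp$, equal to the inclusion of $P$ on the zero section, such that
\begin{equation}\label{straight}
   E^{-1}(D)=\{t\dot\gamma\ |\ 0\le t\le1\},\qquad
   E^{-1}(D')=\{t\dot\gamma'\ |\ 0\le t\le1\}.
\end{equation}
Moreover, if $(x_{1},x_{2})$ are any local coordinates on $P$ and $(y_{1},y_{2})$ are the induced fibre coordinates, the complex orientation pulls back to $dx_{1}\wedge dy_{1}\wedge dx_{2}\wedge dy_{2}$.
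\end{lemma}
\begin{proof}
Extend $D$ and $D'$ slightly past their boundaries as smooth surfaces. By transversality, every point of $P$ lies in a chart in which each of these surfaces is a coordinate plane or is absent. Patch the flat connections of these charts by a partition of unity. This gives a connection near $P$ for which both surfaces are totally geodesic, since the condition that $\nabla_{X}Y$ be tangent to a surface whenever $X$ and $Y$ are is preserved by convex combinations.

Set $E(\xi)=\exp(\epsilon J\xi)$. As $P$ is totally real, $E$ is an embedding for small $\epsilon>0$. It maps the two sets on the right in \eqref{straight} onto collars of $\gamma$ in $D$ and of $\gamma'$ in $D'$. Outside these collars the disks stay at a positive distance from $P$, so \eqref{straight} holds once $\epsilon$ is decreased further. Finally, along the zero section $dE$ sends $\pa_{x_{k}}$ to $\pa_{x_{k}}$ and $\pa_{y_{k}}$ to $\epsilon J\pa_{x_{k}}$, which gives the orientation.
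\end{proof}

\begin{proposition}\label{disjoint}
Two transverse admissible disks $D$ and $D'$ do not meet outside $P$.
\end{proposition}
\begin{proof}
Let $n$ be the number of points of $D\cap D'$ outside $P$. Take $E$ as in lemma~\ref{tube}, put $N=E(U)$, and let $D_{0}$ be the closure of $D\setminus N$. By \eqref{straight}, the two disks meet inside $N$ only on $P$. Intersections of complex curves being positive, we get
\begin{equation}\label{n}
   D_{0}\cdot D'=n.
\end{equation}

\emph{Closing up the disks.} By \eqref{seq}, the embedded circle $\gamma$ is not null-homologous in $P$. Its preimage in the double cover $\bbS^{2}\to P$ is then a single circle, bounding two disks which the deck transformation exchanges. Projecting one of them, we obtain an immersion $q:\bbD\to P$ which maps the interior of $\bbD$ diffeomorphically onto $P\setminus\gamma$ and wraps $\pa\bbD$ twice around $\gamma$. After reparametrizing $\bbD$, we may assume that $q$ preserves the orientation of the boundary and that $q(0)\notin\gamma'$. Define $q'$ similarly for $\gamma'$, so that $\pa q'=2\gamma'$.

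Let $v(z)=\lambda(z)\,iz$ be the rotation field on $\bbD$, scaled by a smooth function $\lambda>0$ so that $q_{*}v$ has length $1$ on $\pa\bbD$ and length less than $1$ elsewhere. Then $q_{*}v=\dot\gamma$ on $\pa\bbD$, so the map
\[
   \Gamma:\bbD\to N,\qquad \Gamma(z)=E\big(q_{*}v(z)\big),
\]
satisfies $\pa\Gamma=2\,\pa D_{0}$. We thus have two cycles
\[
   \Sigma=2D_{0}-\Gamma,\qquad \Sigma'=2D'-q'.
\]
Their images in $\ho_{2}(\cp,N)\cong\ho_{2}(\cp,P)$ are $2[D]$ and $2[D']$. By \eqref{seq}, each of them is a generator of $\ho_{2}(\cp)$, and so
\begin{equation}\label{one}
   \Sigma\cdot\Sigma'=\pm1.
\end{equation}

\emph{Intersections with $q'$.} The disk $D_{0}$ misses $P$. The only zero of $v$ is the origin, and it is non-degenerate, so $\Gamma$ meets $P$ only at $q(0)$, and transversely. Since $q(0)\notin\gamma'$, this point is covered once by $q'$. Hence
\begin{equation}\label{qq}
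   D_{0}\cdot q'=0,\qquad \Gamma\cdot q'=\pm1.
\end{equation}

\emph{Intersections of $\Gamma$ with $D'$.} The curve $\gamma'$ is transverse to $\gamma$, and it is not contained in the disk $P\setminus\gamma$ because it is not null-homologous. So $q^{-1}(\gamma')$ is a finite union of disjoint chords avoiding $0$, which we orient by $\gamma'$. By \eqref{straight}, $\Gamma(z)\in D'$ exactly when $z$ lies on one of these chords $\alpha$ and $v(z)$ is a positive multiple of $\dot\alpha$. In other words, the angle $\theta$ from $\dot\alpha$ to $v$ must lie in $2\pi\bbZ$. This is the angle of lemma~\ref{chord}. After a small perturbation of $v$ away from $0$ and $\pa\bbD$, we may assume that $\dot\theta\ne0$ at all such points. The perturbation affects neither $\theta(0)$ and $\theta(1)$ nor anything established above.

Near such a point, choose positively oriented coordinates $(x_{1},x_{2})$ on $\bbD$ in which $\alpha$ is the oriented $x_{1}$-axis, and transfer them to $P$ by $q$. In the coordinates of lemma~\ref{tube}, $D'$ is given by $x_{2}=y_{2}=0$, $y_{1}\ge0$. It is oriented by $dx_{1}\wedge dy_{1}$, and hence co-oriented by $dx_{2}\wedge dy_{2}$. The surface $\Gamma$ is the graph $y=(v_{1}(x),v_{2}(x))$, oriented by $dx_{1}\wedge dx_{2}$, and on it
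\[
   dx_{2}\wedge dy_{2}=-\frac{\pa v_{2}}{\pa x_{1}}\,dx_{1}\wedge dx_{2}.
\]
Along $\alpha$, the component $v_{2}$ is a positive function times $\sin\theta$. The intersection is therefore transverse, and its sign is opposite to that of $\dot\theta$. Summing over all the points and applying lemma~\ref{chord}, we obtain
\begin{equation}\label{m}
   \Gamma\cdot D'=-m,\qquad m:=\sum_{\alpha}m(\alpha)\ge0.
\end{equation}

All the intersections found are transverse and interior to the pieces involved. So \eqref{n}, \eqref{one}, \eqref{qq} and \eqref{m} combine to give
\begin{equation}\label{count}
   \pm1=(2D_{0}-\Gamma)\cdot(2D'-q')=4n+2m\pm1,
\end{equation}
the two signs being independent. Thus $4n\le2$, and $n=0$.
\end{proof}

\begin{remark}
If $D$ and $D'$ are halves of two distinct real lines, there is a single chord. Equation \eqref{count} then reads $1=0+2-1$ or $1=0+0+1$, according as the origin lies to the left or to the right of that chord.
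\end{remark}

\subsection*{Proof of Theorem~\ref{main}}

The disk $D$ is admissible. If it were not a member of the family, lemma~\ref{generic} would give an admissible disk $D_{b}$ transverse to $D$ and meeting it outside $P$, which proposition~\ref{disjoint} forbids. So $D=D_{b}$ for some $b$, and $\beta:\phi^{-1}(b)\to D$ is a biholomorphism by the definition of a complete family. Both disks carry the complex orientation, so $[D]=[D_{b}]$. \qed

\subsection*{Proof of Corollary~\ref{cor}}

By theorem~\ref{main}, each member of either family belongs to the other. The two fibrations of $[\cp;P]$ thus have the same fibres, and so they differ by a diffeomorphism of $\bbS^{2}$. By \eqref{geod}, this diffeomorphism maps geodesics to geodesics. \qed

\begin{remark}
The integrability of $J$ was never used. Theorem~\ref{main} therefore holds, with the same proof, for $J$-holomorphic disks with respect to any almost complex structure on $\cp$ for which $P$ is totally real.
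\end{remark}

\end{document}
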